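\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Solvable groups acting properly on CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which finitely generated nilpotent-by-polycyclic groups act properly on CAT(0) cube complexes of arbitrary dimension. This answers a question of Genevois for finitely generated linear solvable groups and for finitely generated metabelian groups. For instance, a torsion-free group in one of these classes acts properly on a CAT(0) cube complex if and only if it virtually embeds into $(\Z\wr\Z^n)^n$ for some $n$. The main tool is a structure theorem for the cubical actions of an arbitrary finitely generated group with a nilpotent normal subgroup, the latter being allowed to be infinitely generated.
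\end{abstract}

\tableofcontents

\section{Introduction}

Nonpositive curvature leaves little room for solvable groups. A solvable group acting properly on a finite-dimensional CAT(0) cube complex is virtually (locally finite)-by-(free abelian) \cite{CS,CFI}. In infinite dimension, new examples appear: the groups acting properly on CAT(0) cube complexes, also known as groups with \emph{Property PW}, are closed under wreath products \cite{CSV}, so they include $\Z\wr\Z$ and the free solvable groups. This led Genevois to ask:

\begin{question}[{\cite[Question 1.1]{Gen}}]\label{q:main}
Which solvable groups admit a proper action on a CAT(0) cube complex, possibly of infinite dimension?
\end{question}

Throughout the article, \emph{proper} means metrically proper: for a vertex $o$ and any $r\geq 0$, only finitely many elements $g$ satisfy $d(o,go)\leq r$.

Two obstructions are well known. In a group acting properly on a CAT(0) cube complex, cyclic subgroups are undistorted \cite{Hag}, and polycyclic subgroups are virtually abelian \cite[Corollary 6.C.8]{Cor}, \cite[Corollary 1.6]{Gen}. Both come from finitely generated abelian subgroups. However, the normal abelian subgroups of a finitely generated solvable group are usually not finitely generated, even when the group is metabelian or linear.

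The group $\Z\wr\Z$ shows what to expect in this situation. It acts on the infinite-dimensional grid $\bigoplus_{\Z}\Z$, which records the states of the lamps. It also acts on two trees, which record the positions of the leftmost and rightmost lit lamps. The action on the product of these three spaces is proper. For $(\Z/2\Z)\wr\Z$, the two trees suffice. Our main result says that, for nilpotent-by-polycyclic groups, trees and wreath products of free abelian groups are the only sources of proper actions.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group which is virtually nilpotent-by-polycyclic. Then $G$ acts properly on a CAT(0) cube complex if and only if there exist
\begin{itemize}
\item a finite-index subgroup $H\leq G$,
\item a morphism $\varphi:H\to(\Z\wr\Z^n)^n$ for some $n\geq 1$,
\item and actions of $H$ on finitely many trees,
\end{itemize}
such that $\ker(\varphi)$ acts properly on the product of these trees. If so, $H$ can be chosen nilpotent-by-abelian and $\ker(\varphi)$ locally finite.
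\end{thm}

The trees are explicit, and the condition they have to satisfy can be stated algebraically; see Theorem~\ref{thm:NA}.

\paragraph{Applications towards Question \ref{q:main}.} For linear groups, the answer depends on the characteristic.

\begin{thm}\label{thm:linear}
Let $k$ be a field and $G\leq\mathrm{GL}_d(k)$ a finitely generated virtually solvable group.
\begin{itemize}
\item If $k$ has characteristic zero, $G$ acts properly on a CAT(0) cube complex if and only if it virtually embeds into $(\Z\wr\Z^n)^n$ for some $n$.
\item If $k$ has positive characteristic, $G$ acts properly on a CAT(0) cube complex if and only if it virtually acts properly on a finite product of trees.
\end{itemize}
\end{thm}

For metabelian groups the required trees always exist, so the answer is purely algebraic.

\begin{thm}\label{thm:metabelianIntro}
Let $G$ be a finitely generated metabelian group and $T$ the torsion subgroup of $[G,G]$. The following are equivalent:
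\begin{itemize}
\item $G$ acts properly on a CAT(0) cube complex;
\item $G/T$ virtually embeds into $(\Z\wr\Z^n)^n$ for some $n$;
\item the rational Alexander module of $G$ embeds into a permutation module over $\Q[G/[G,G]]$.
\end{itemize}
\end{thm}

In these two theorems, proper actions may be replaced with actions having finite vertex-stabilisers. As an illustration, consider the finitely presented Baumslag--Remeslennikov group $\Z[x^{\pm1},(1+x)^{-1}]\rtimes\Z^2$. All its polycyclic subgroups are abelian, but it does not act properly on any CAT(0) cube complex (Corollary~\ref{cor:cyclic}). This is an instance of a general phenomenon: in our class, infinite dimension brings no new finitely presented example.

\begin{thm}\label{thm:fp}
A finitely presented nilpotent-by-polycyclic group acts properly on a CAT(0) cube complex if and only if it virtually acts properly on a finite product of trees. If it does and is torsion-free, then it is virtually abelian.
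\end{thm}

\paragraph{Normal nilpotent subgroups.} These statements rest on a theorem which holds for all finitely generated groups. It involves the following count.

\begin{definition}\label{def:lambda}
Let $G$ be a group with a finite symmetric generating set $S$, let $Y$ be a $G$-set, and let $B\subset Y$ be finite. For $g\in G$, we denote by $\lambda_B(g)$ the number of points $y\in Y$ such that, for every expression $g=s_k\cdots s_1$ with $s_i\in S$, the trajectory $y,\ s_1y,\ \ldots,\ s_k\cdots s_1y$ meets $B$.
\end{definition}

Notice that $\lambda_B(g)\leq(k+1)|B|$ if $g$ has length $k$. We write $\Z^{(Y)}$ for the module of finitely supported functions $Y\to\Z$, and $\|\cdot\|$ for its $\ell^1$-norm.

\begin{thm}\label{thm:normalIntro}
Let $G$ be a finitely generated group and $N\lhd G$ a nilpotent normal subgroup.
\begin{itemize}
\item[(i)] Let $G$ act on a CAT(0) cube complex with a base vertex $o$. There exist a $G/N$-set $Y$ with finitely many orbits, a finite subset $B\subset Y$, a cocycle $b:G\to\Z^{(Y)}$ and a constant $C$ such that
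$$\|b(g)\|\ \leq\ 2\,d(o,go)\ \leq\ \|b(g)\|+C\lambda_B(g)\quad\text{for all } g\in G.$$
Moreover, an element $m\in N$ has bounded orbits if and only if $b(m)=0$.
\item[(ii)] $G$ acts properly on a CAT(0) cube complex if and only if the function $\|b\|+\lambda_B$ is proper on $G$ for some $G/N$-set $Y$ with finitely many orbits, some finite $B\subset Y$ and some cocycle $b:G\to\Z^{(Y)}$.
\end{itemize}
\end{thm}

In particular, the elliptic elements of $N$ form a subgroup, and the quotient of $N$ by this subgroup embeds equivariantly into a permutation module.

\paragraph{Arbitrary derived length.} Theorem~\ref{thm:normalIntro}(ii) applies to every finitely generated solvable group, but it is only as explicit as our knowledge of the subgroups of $G/N$. We do not claim an explicit classification beyond the class covered by Theorem~\ref{thm:main}. The following statement shows that torsion-free groups of derived length $d+1$ are already as complicated as arbitrary groups of derived length $d$.

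\begin{thm}\label{thm:magnus}
Let $F$ be a free group of finite rank and $R\lhd F$. Then $F/[R,R]$ acts properly on a CAT(0) cube complex if and only if $F/R$ does.
\end{thm}

\paragraph{Comparison to earlier work.} The closest result to Theorem~\ref{thm:normalIntro} is the cubical flat torus theorem \cite[Theorem 1.4]{Gen}, which deals with finitely generated normal abelian subgroups and leads to a description of the actions of polycyclic groups \cite[Theorem 1.5]{Gen}. We use this description in Section~\ref{s:poly}. See \cite{Fio} for analogues in median spaces of finite rank.

We work with commensurated subsets, following Cornulier \cite{Cor}, who treats abelian and polycyclic groups in this language, the latter by means of a theorem of Houghton. Matte Bon, Nekrashevych and Zheng \cite{MNZ} recently described the commensurating actions of many branch groups. Like us, they decompose a commensurated set along the orbits of a normal subgroup, which in their case is finitely generated \cite[Lemma 2.2]{MNZ}. Without finite generation there is a new difficulty: a countably infinite locally finite group has infinitely many ends (see \cite{CorEnds}), so each orbit may be cut in uncountably many ways. The key point of the article, Proposition~\ref{prop:key}, rules these cuts out for a nilpotent normal subgroup of a finitely generated group.

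The constructions of actions are essentially classical. Wreath products are handled by \cite{CSV}, our trees are those underlying the Bieri--Neumann--Strebel invariant \cite{BNS,Brown}, and valuations are used as in \cite{BG,Button}. The ``if'' direction of Theorem~\ref{thm:magnus} is an immediate consequence of \cite{CSV} and the Magnus embedding.

\paragraph{Organisation of the article.} Section~\ref{s:pre} collects the necessary background. Theorem~\ref{thm:normalIntro} is proved in Section~\ref{s:normal} and Theorem~\ref{thm:main} in Section~\ref{s:class}. The remaining statements are deduced in Section~\ref{s:app}.

\section{Preliminaries}\label{s:pre}

Every finitely generated group $G$ comes with a finite symmetric generating set $S$. A nonnegative function is \emph{proper} if its sublevel sets are finite. ``Almost all'' means ``all but finitely many''. The classical theorems of Hall and Mal'cev which we use can be found in \cite{LR}.

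\subsection{Cube complexes and commensurated subsets}

CAT(0) cube complexes are identified with their vertex sets, endowed with the metric of the one-skeleton.

Two subsets $A,A'$ of a set $\Omega$ are \emph{commensurable}, written $A\approx A'$, if $A\sd A'$ is finite. In this case we set
$$[A':A]=|A'\setminus A|-|A\setminus A'|\quad\text{and}\quad\delta(A,A')=|A\sd A'|-\big|[A':A]\big|.$$
We have $[A'':A]=[A'':A']+[A':A]$. Adding or removing one point in $A$ or in $A'$ changes $\delta(A,A')$ by at most $2$.

A group $G$ acting on $\Omega$ \emph{commensurates} $A$ if $gA\approx A$ for every $g\in G$. We then write
$$\ell_A(g)=|gA\sd A|\quad\text{and}\quad\tau(g)=[gA:A].$$
By additivity, $\tau:G\to\Z$ is a morphism, and it is unchanged when $A$ is replaced with a commensurable set. It is known as the \emph{transfer} \cite{Cor}. A subgroup \emph{transfixes} $A$ if it stabilises a set commensurable to $A$. For instance, a finite subgroup $K$ stabilises $KA\approx A$.

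The following facts are standard. They are all surveyed in \cite{Cor}.

\begin{fact}\label{fact:basic}
Let $G$ be a group.
\begin{itemize}
\item[(i)] If $G$ acts on a CAT(0) cube complex, it commensurates the set $A$ of halfspaces containing a given vertex $o$, and $\ell_A(g)=2d(o,go)$. Conversely, if $G$ commensurates a set $A$, then $\ell_A(g)=d(o,go)$ for some action on a CAT(0) cube complex and some vertex $o$.
\item[(ii)] If $\ell_A$ is bounded on $G$, then $G$ transfixes $A$ \cite{BPP}. If $G$ has bounded orbits in a CAT(0) cube complex, then it has a finite orbit of vertices \cite[Theorem 11.7]{Roller}.
\item[(iii)] The class of groups acting properly on CAT(0) cube complexes is closed under subgroups, finite-index overgroups, finite direct products and standard wreath products \cite{CSV}, \cite[Theorem 6.3]{GenLamp}.
\end{itemize}
\end{fact}

When $G$ is finitely generated, we may always assume that $\Omega$ has finitely many orbits. Indeed, an orbit meeting both $A$ and its complement meets the finite set $\bigcup_{s\in S}(sA\sd A)$, and removing the other orbits does not change $\ell_A$.

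\begin{lemma}\label{lem:combine}
Let $G$ act on a CAT(0) cube complex $X$, and let $K\lhd G$ act properly on $X$. If $G/K$ acts properly on a CAT(0) cube complex $X'$, then $G$ acts properly on $X\times X'$.
\end{lemma}

\begin{proof}
A set of elements with bounded displacement in $X'$ meets finitely many cosets of $K$. Each coset contains finitely many elements with displacement in $X$ below a given bound.
\end{proof}

\subsection{Cocycles and wreath products}

Let $Y$ be a $G$-set. A \emph{cocycle} is a map $b:G\to\Z^{(Y)}$ satisfying $b(gh)=b(g)+g\,b(h)$. It defines an action $f\mapsto gf+b(g)$ on the grid $\Z^{(Y)}$. This grid is a CAT(0) cube complex, and $g$ moves its origin by $\|b(g)\|$. If $N\lhd G$ acts trivially on $Y$, then $b$ restricts to a morphism on $N$, and
\begin{equation}\label{eq:equivariant}
b(gmg^{-1})=g\,b(m)\quad\text{for all } g\in G,\ m\in N.
\end{equation}

\begin{lemma}\label{lem:embed}
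Let $G$ be a finitely generated group and $N\lhd G$ with $G/N$ abelian. Let $Y$ be a $G/N$-set with finitely many orbits, $b:G\to\Z^{(Y)}$ a cocycle, and $K=\{m\in N\mid b(m)=0\}$. Then $G/K$ virtually embeds into $(\Z\wr\Z^n)^n$ for some $n$.
\end{lemma}

\begin{proof}
Each orbit $Y_j$ can be identified with a quotient group of $G/N$. The corresponding component of $b$, together with the projection $G\to Y_j$, defines a morphism $G\to\Z\wr Y_j$. The resulting morphism $G\to G/N\times\prod_j\Z\wr Y_j$ has kernel $K$. If $Y_j=\Z^d\times E$ with $E$ finite, then $\Z\wr Y_j$ contains $\Z^{|E|}\wr\Z^d$ with finite index, and this group embeds into $(\Z\wr\Z^d)^{|E|}$.
\end{proof}

\subsection{Trees associated to characters}

Let $G$ be a finitely generated group and $\chi:G\to\Z$ a \emph{character}, i.e.\ a morphism. For an integer $r\geq0$, let $G(\chi,r)$ be the set of the elements of $\ker(\chi)$ represented by a word over $S$ all of whose prefixes $w$ satisfy $\chi(w)\geq-r$. Equivalently, all the suffixes $w$ of this word satisfy $\chi(w)\leq r$. The $G(\chi,r)$ form an increasing sequence of subgroups whose union is $\ker(\chi)$.

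\begin{lemma}\label{lem:tree}
$G$ acts on a tree $\mathcal{T}_\chi$ with a vertex $v$ such that, for every $g\in\ker(\chi)$, we have $d(v,gv)\leq2r$ if and only if $g\in G(\chi,r)$.
\end{lemma}

\begin{proof}
The vertices are the pairs $(h,U)$, where $h\in\Z$ and where $U$ is a component of the subgraph of the Cayley graph induced by $\{\chi\geq h\}$. Join $(h,U)$ to $(h-1,U')$ when $U\subset U'$. Every vertex has exactly one lower neighbour, and any two descending rays merge because the Cayley graph is connected. So we get a tree, on which $G$ acts by $g(h,U)=(h+\chi(g),gU)$. Let $v$ be the vertex of level $0$ whose component contains $1$. For $g\in\ker(\chi)$, the rays descending from $v$ and $gv$ agree at level $-r$ exactly when $1$ and $g$ are connected in $\{\chi\geq-r\}$.
\end{proof}

\section{Normal nilpotent subgroups}\label{s:normal}

In this section, we prove Theorem~\ref{thm:normalIntro}. It will follow from the next statement, which determines $\ell_A$ up to a multiplicative constant.

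\begin{thm}\label{thm:normal}
Let $G$ be a finitely generated group acting with finitely many orbits on a set $\Omega$ and commensurating $A\subset\Omega$. Let $N\lhd G$ be nilpotent and let $Y$ be the set of $N$-orbits in $\Omega$. For $y\in Y$ and $g\in G$, set
$$A_y=A\cap y,\qquad b(g)(y)=[gA_{g^{-1}y}:A_y],\qquad\sigma(g)=\#\{y\in Y\mid gA_y\neq A_{gy}\}.$$
Then $b:G\to\Z^{(Y)}$ is a cocycle, and there exists a constant $C$ such that
$$\max\big(\|b(g)\|,\sigma(g)\big)\ \leq\ \ell_A(g)\ \leq\ \|b(g)\|+C\sigma(g)\quad\text{for all } g\in G.$$
\end{thm}

We first study a single $N$-orbit. Its stabiliser need not be finitely generated, but it will be finitely generated relative to subgroups which transfix the set under consideration.

\subsection{The transitive case}

\begin{prop}\label{prop:key}
Let $L$ be a group acting on a set $\Omega$ and commensurating $A\subset\Omega$. Assume that:
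\begin{itemize}
\item some nilpotent normal subgroup $N\lhd L$ is transitive on $\Omega$;
\item $L$ is generated by a finite set $S$ together with subgroups $L_1,\ldots,L_q$, each $L_i$ stabilising a set $A_i\approx A$.
\end{itemize}
Then $g\mapsto\delta(A,gA)$ is bounded on $L$.
\end{prop}

The conclusion is clear if $A$ is finite or cofinite, and we may replace $L$ with its image in $\mathrm{Sym}(\Omega)$. So we assume in this subsection that $A$ and $\Omega\setminus A$ are infinite and that the action is faithful. Let $Z$ be the centre of $N$. It is normal in $L$, and it acts freely on $\Omega$ because it commutes with a transitive group. Fix $x_0\in\Omega$ and set
$$\varepsilon(z)=\one_A(zx_0)\quad\text{for } z\in Z.$$

\begin{lemma}\label{lem:centre}
Let $A'\approx A$.
\begin{itemize}
\item[(i)] For every $x\in\Omega$, we have $\one_{A'}(zx)=\varepsilon(z)$ for almost all $z\in Z$.
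\item[(ii)] The function $\ell_{A'}$ is proper on $Z$.
\item[(iii)] For almost all $z\in Z$, we have
$\ell_{A'}(z)=\ell_A(z)+2\,[A':A]\,\big(1-\varepsilon(z)-\varepsilon(z^{-1})\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=mx_0$ with $m\in N$. Then $\one_{A'}(zx)=\one_{m^{-1}A'}(zx_0)$. Since $m^{-1}A'\approx A$ and since $z\mapsto zx_0$ is injective, (i) follows.

Suppose that $\ell_{A'}\leq r$ on an infinite subset $Z'\subset Z$. We may assume that $\varepsilon$ is constant on $Z'$. If it equals $1$, choose $r+1$ points outside $A'$. By (i), almost every $z\in Z'$ sends all of them into $A'$, so $\ell_{A'}(z)>r$, a contradiction. If it equals $0$, choose the points in $A'$ instead. This proves (ii).

By (i) and induction, it suffices to prove (iii) when $A'=A\sqcup\{x\}$. The number $\ell_A(z)$ counts the points $u$ with $\one_A(u)\neq\one_A(zu)$. For $z\neq1$, adding $x$ to $A$ only affects the two distinct points $u=x$ and $u=z^{-1}x$. Their contributions change by $1-2\cdot\one_A(zx)$ and $1-2\cdot\one_A(z^{-1}x)$ respectively, and we conclude by (i).
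\end{proof}

The next lemma is the step where the assumption on the generators of $L$ is used.

\begin{lemma}\label{lem:notTorsion}
$Z$ is not an infinite torsion group.
\end{lemma}

\begin{proof}
Assume the contrary, so that $Z$ is locally finite and has arbitrarily large finite subgroups.

\begin{claim}\label{claim:tau}
The transfer $\tau:L\to\Z$ vanishes.
\end{claim}

Let $g\in L$ and let $K\leq Z$ be finite. Choose $A'\approx A$ invariant under the finite group $\langle K,g^{-1}Kg\rangle$. Both $A'$ and $gA'$ are $K$-invariant, and $K$ acts freely, so $|K|$ divides $[gA':A']=\tau(g)$. As $|K|$ is arbitrarily large, the claim follows.

\begin{claim}\label{claim:FC}
Almost every element of $Z$ has a finite conjugacy class in $L$.
\end{claim}

Consider the map $\Phi:z\mapsto\big(\ell_A(z),\varepsilon(z),\varepsilon(z^{-1})\big)$ on $Z$. Its fibres are finite by Lemma~\ref{lem:centre}(ii). It suffices to find a finite subset of $Z$ outside of which
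\begin{equation}\label{eq:Phi}
\Phi(g^{-1}zg)=\Phi(z)\quad\text{for every } g\in S\cup L_1\cup\cdots\cup L_q.
\end{equation}
Indeed, almost every fibre of $\Phi$ is then mapped into itself, hence onto itself, by every generator of $L$.

First, let $s\in S$. Since $[sA:A]=0$ by Claim~\ref{claim:tau}, Lemma~\ref{lem:centre} shows that
$$\ell_A(s^{-1}zs)=\ell_{sA}(z)=\ell_A(z)\quad\text{and}\quad\varepsilon(s^{-1}z^{\pm1}s)=\one_{sA}(z^{\pm1}sx_0)=\varepsilon(z^{\pm1})$$
for almost all $z$.

Next, fix $i$. The function $\ell_{A_i}$ is proper on $Z$ and invariant under conjugation by $L_i$, so $L_i$ has finite orbits in $Z$. As $Z$ is infinite, there exist $z_i\in Z$ and $x_i\in z_iA_i\sd A_i$. For $g\in L_i$ we have $gx_i\in gz_ig^{-1}A_i\sd A_i$, so the orbit $L_ix_i$ is finite. By Lemma~\ref{lem:centre}, there is a finite set $Z_i\subset Z$ such that every $z\notin Z_i$ satisfies
$$\varepsilon(z^{\pm1})=\one_{A_i}(z^{\pm1}x)\quad\text{for all } x\in L_ix_i,$$
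as well as the formula (iii) with $A'=A_i$. Enlarge $Z_i$ to a finite set invariant under conjugation by $L_i$. For $z\notin Z_i$ and $g\in L_i$, we get
$$\varepsilon(g^{-1}z^{\pm1}g)=\one_{A_i}(g^{-1}z^{\pm1}gx_i)=\one_{A_i}(z^{\pm1}gx_i)=\varepsilon(z^{\pm1}).$$
Since $\ell_{A_i}(g^{-1}zg)=\ell_{A_i}(z)$, the formula (iii) gives $\ell_A(g^{-1}zg)=\ell_A(z)$. This proves \eqref{eq:Phi}, and the claim.

\medskip
By Claim~\ref{claim:FC}, $Z$ contains arbitrarily large finite subgroups which are normal in $L$. Let $K$ be one of them, and consider the finite set
$$F=\bigcup_{s\in S}(s^{-1}A\sd A)\ \cup\ \bigcup_{i=1}^q(A_i\sd A).$$
The group $L$ permutes the $K$-orbits transitively. For a $K$-orbit $O$, set $f(O)=|O\cap A|$. We have $f(sO)=|O\cap s^{-1}A|$ for $s\in S$, and $|gO\cap A_i|=|O\cap A_i|$ for $g\in L_i$. Therefore every generator $g\in S\cup L_1\cup\cdots\cup L_q$ satisfies
\begin{equation}\label{eq:variation}
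|f(gO)-f(O)|\leq|O\cap F|+|gO\cap F|.
\end{equation}
Since $A\approx KA$, and since $A$ and its complement are infinite, $f$ takes both values $0$ and $|K|$. Join two orbits realising these values by a path without repeated vertices in the Schreier graph of $K\backslash\Omega$. Summing \eqref{eq:variation} along this path yields $|K|\leq2|F|$. This is a contradiction, as $F$ does not depend on $K$.
\end{proof}

\begin{lemma}\label{lem:line}
If $Z$ contains an element of infinite order, then $g\mapsto\delta(A,gA)$ is bounded on $L$.
\end{lemma}

\begin{proof}
Let $z\in Z$ have infinite order. Each $\langle z\rangle$-orbit is a copy of $\Z$, and $\one_A$ changes value exactly $\ell_A(z)$ times along all these copies. So $\one_A(z^jx)$ has limits as $j\to+\infty$ and as $j\to-\infty$. By Lemma~\ref{lem:centre}(i), they do not depend on $x$. If they were equal, $A$ would be finite or cofinite. Hence $\one_A$ changes value along every orbit, and there are only finitely many $\langle z\rangle$-orbits.

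As $Z$ acts freely, $\langle z\rangle$ has finite index in $Z$. So $Z$ contains an infinite cyclic characteristic subgroup $\langle c\rangle$, to which the previous paragraph applies. Let $k$ be the number of $\langle c\rangle$-orbits. Up to inverting $c$, the set $A$ is commensurable to a union $A_0$ of forward half-orbits, one in each orbit. In particular,
$$\tau(c)=-k\quad\text{and}\quad\delta(A_0,c^jA_0)=0\ \text{ for all } j\in\Z.$$
It now suffices to prove that $\langle c\rangle$ has finite index in $L$.

Every element of $L$ conjugates $c$ to $c^{\pm1}$, and $\tau(c)\neq0$, so $c$ is central in $L$. Thus $L$ lies in the centraliser $\Z^k\rtimes\mathrm{Sym}(k)$ of $c$ in $\mathrm{Sym}(\Omega)$, where $c=(1,\ldots,1)$. Let $u\in L\cap\Z^k$, and let $m\in N$ induce $\pi\in\mathrm{Sym}(k)$. The commutator $[m,u]=(\pi-1)u$ belongs to $N$. Because $N$ is nilpotent, taking further commutators with $m$ gives $(\pi-1)^ju=0$ for large $j$. Since $\pi$ is diagonalisable, $\pi u=u$. As $N$ permutes the $k$ orbits transitively, $u$ is a power of $c$. So $L\cap\Z^k=\langle c\rangle$, as desired.
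\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We argue by induction on the nilpotency class of $N$, the case $N=\{1\}$ being trivial. If $Z$ is infinite, we conclude by Lemmas~\ref{lem:notTorsion} and~\ref{lem:line}. If $Z$ is finite, replace $A$ and the $A_i$ with $ZA$ and the $ZA_i$. This preserves the hypotheses and changes $\delta(A,gA)$ by a bounded amount. Passing to the quotient $Z\backslash\Omega$ then divides $\delta(A,gA)$ by $|Z|$ and replaces $N$ with $N/Z$, so the induction hypothesis applies.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The function $b(g)$ is obtained by summing $\one_{gA}-\one_A$ over each $N$-orbit, so $b$ is a cocycle. The first inequality is clear. Moreover,
$$\ell_A(g)-\|b(g)\|=\sum_{y\in Y}\delta(gA_y,A_{gy}),$$
and at most $\sigma(g)$ terms of this sum are non-zero. It remains to bound $\delta(gA_y,A_{gy})$ independently of $g$ and $y$. Treating the orbits separately, we may assume that $G$ is transitive on $Y$.

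Let $\Gamma$ be the Schreier graph of $Y$. Say that the edge from $y$ to $sy$ labelled by $s\in S$ is \emph{bad} if $sA_y\neq A_{sy}$. There are finitely many bad edges, so the graph $\Gamma_0$ obtained by removing them has finitely many components $\Gamma_1,\ldots,\Gamma_q$. By construction:
\begin{equation}\label{eq:good}
\text{if a path in $\Gamma_0$ starts from $y$ and its label represents $g$, then } gA_y=A_{gy}.
\end{equation}
Fix $y_0\in Y$. For $1\leq i\leq q$, choose $y_i\in\Gamma_i$ and a path in $\Gamma$ from $y_i$ to $y_0$, whose label represents $h_i\in G$. The subset $h_iA_{y_i}$ of $y_0$ differs from $A_{y_0}$ by at most $D=\max_i\ell_A(h_i)$ points.

The stabiliser $L$ of $y_0$ consists of the elements represented by loops at $y_0$. The group $\pi_1(\Gamma,y_0)$ is generated by finitely many loops together with the groups $\pi_1(\Gamma_i,y_i)$, transported along the chosen paths. By \eqref{eq:good}, the image in $L$ of the $i$th of these groups stabilises $h_iA_{y_i}$. Since $N\lhd L$ is transitive on $y_0$, Proposition~\ref{prop:key} gives a constant $C_0$ such that
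$$\delta(A_{y_0},hA_{y_0})\leq C_0\quad\text{for all } h\in L.$$

Given $y\in\Gamma_i$, follow a path from $y$ to $y_i$ in $\Gamma_i$ and then the chosen path to $y_0$. This produces $u_y\in G$ with $u_yy=y_0$ and $|u_yA_y\sd A_{y_0}|\leq D$. For every $g\in G$, the element $h=u_{gy}\,g\,u_y^{-1}$ belongs to $L$, and
$$\delta(gA_y,A_{gy})=\delta(hu_yA_y,\,u_{gy}A_{gy})\leq\delta(hA_{y_0},A_{y_0})+4D\leq C_0+4D.$$
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normalIntro}]
For (i), apply Theorem~\ref{thm:normal} to a commensurated set with $\ell_A(g)=2d(o,go)$. Let $B$ be the finite set of the $y\in Y$ such that $sA_y\neq A_{sy}$ for some $s\in S$. If some expression of $g$ gives a trajectory from $y$ avoiding $B$, then $gA_y=A_{gy}$. So $\sigma\leq\lambda_B$, and the inequalities follow. If $m\in N$, then $b(m^j)=j\,b(m)$ and $\sigma(m^j)\leq\sigma(m)$ for all $j\in\Z$. Hence $\ell_A$ is bounded on $\langle m\rangle$ exactly when $b(m)=0$.

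One implication of (ii) follows from (i). For the other, we use a variant of the globalisation of a partial action (see \cite{CorPW}). Given $Y$, $B$ and $b$, let $\Theta$ be the quotient of $G\times(Y\setminus B)$ by the equivalence relation generated by
$$(g,y)\sim(gs^{-1},sy)\quad\text{for } s\in S \text{ and } y,sy\notin B.$$
Let $G$ act on $\Theta$ by left multiplication on the first coordinate, and set $A=\{[1,y]\mid y\notin B\}$. The points $[1,y]$ are pairwise distinct, because $(g,y)\mapsto gy$ is constant on equivalence classes. The point $[g,y]$ belongs to $A$ exactly when some expression of $g$ gives a trajectory from $y$ avoiding $B$. Therefore $|gA\setminus A|=\lambda_B(g)-|B|$ for all $g$. So $G$ commensurates $A$, and $\ell_A\geq\lambda_B-|B|$. If $\|b\|+\lambda_B$ is proper, then $G$ acts properly on the product of the grid $\Z^{(Y)}$ with the cube complex associated to $A$.
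\end{proof}

\section{Nilpotent-by-polycyclic groups}\label{s:class}

We prove Theorem~\ref{thm:main} in two steps. We first treat nilpotent-by-abelian groups, and next we show that properness forces us into this case.

\subsection{Abelian quotients}

Recall that the finite-order elements of a nilpotent group form a locally finite characteristic subgroup.

\begin{thm}\label{thm:NA}
Let $G$ be a finitely generated group, $N\lhd G$ a nilpotent normal subgroup with $G/N$ abelian, and $T$ the torsion subgroup of $N$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ acts properly on a CAT(0) cube complex;
\item[(ii)] $G$ acts on a CAT(0) cube complex with finite vertex-stabilisers;
\item[(iii)] the two conditions below hold.
\begin{itemize}
\item[(a)] There exist a $G/N$-set $Y$ with finitely many orbits and a cocycle $G\to\Z^{(Y)}$ whose restriction to $N$ has kernel $T$.
\item[(b)] There exist characters $\chi_1,\ldots,\chi_k$ such that $T\cap G(\chi_1,r)\cap\cdots\cap G(\chi_k,r)$ is finite for every $r$.
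\end{itemize}
\end{itemize}
Condition (a) implies that $G/T$ virtually embeds into some $(\Z\wr\Z^n)^n$, and condition (b) says that $T$ acts properly on $\mathcal{T}_{\chi_1}\times\cdots\times\mathcal{T}_{\chi_k}$.
\end{thm}

\begin{proof}
The last sentence follows from Lemmas~\ref{lem:embed} and~\ref{lem:tree}. Together with Fact~\ref{fact:basic}(iii) and Lemma~\ref{lem:combine}, it shows that (iii) implies (i). Clearly (i) implies (ii).

Assume (ii), and let $Y$, $B$ and $b$ be given by Theorem~\ref{thm:normalIntro}(i). Identify each orbit $Y_j\subset Y$ with a quotient group of $G/N$. Let $\mathcal{X}_j$ consist of the elements of a basis of $\mathrm{Hom}(Y_j,\Z)$ and of their opposites. We also view them as characters of $G$ vanishing on $N$, and we set $\mathcal{X}=\bigcup_j\mathcal{X}_j$. Fix $\rho$ such that $\chi\geq-\rho$ on $B\cap Y_j$ for all $j$ and all $\chi\in\mathcal{X}_j$. Define
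$$K=\{m\in N\mid b(m)=0\}\quad\text{and}\quad K_r=K\cap\bigcap_{\chi\in\mathcal{X}}G(\chi,r).$$

Let $m\in K_r$ and $y\in Y_j$, and suppose that $\chi(y)<-\rho-r$ for some $\chi\in\mathcal{X}_j$. The element $m$ is represented by a word whose suffixes $w$ all satisfy $\chi(w)\leq r$. The corresponding trajectory of $y$ stays in $\{\chi<-\rho\}$, so it avoids $B$. Consequently,
$$\lambda_B(m)\leq\sum_j\#\{y\in Y_j\mid\chi(y)\geq-\rho-r\text{ for all }\chi\in\mathcal{X}_j\}.$$
The right-hand side is finite and does not depend on $m$. As $b$ vanishes on $K_r$, Theorem~\ref{thm:normalIntro}(i) shows that $K_r$ has bounded orbits. By Fact~\ref{fact:basic}(ii) and our assumption on stabilisers, $K_r$ is finite.

It follows that $K=\bigcup_rK_r$ is contained in $T$. Conversely, $T\subset K$ because $\Z^{(Y)}$ is torsion-free. So $K=T$, which is (a), and the finiteness of the $K_r$ is (b).
\end{proof}

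\subsection{Polycyclic quotients}\label{s:poly}

The goal of this subsection is the following reduction.

\begin{prop}\label{prop:poly}
A finitely generated nilpotent-by-polycyclic group acting properly on a CAT(0) cube complex is virtually nilpotent-by-abelian.
\end{prop}

The idea is that the conjugates of an element of $N$ can only go to infinity thanks to an action of the quotient $G/N$. This holds without any assumption on the quotient.

\begin{prop}\label{prop:conj}
Let $G$ be a finitely generated group acting properly on a CAT(0) cube complex, and let $N\lhd G$ be nilpotent. There exists a $G/N$-set with a commensurated subset $\Sigma$ such that:
\begin{itemize}
\item[(i)] if $N$ is abelian, then $\{g^{-1}mg\mid g\in G,\ \ell_\Sigma(g)\leq r\}$ is finite for all $m\in N$ and $r\geq0$;
\item[(ii)] if $L\leq G$ is finitely generated and $\ell_\Sigma$ is bounded on $L$, then every element of $N$ has finitely many $L$-conjugates.
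\end{itemize}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:normal} to a commensurated set $A$ with $\ell_A$ proper. Consider the $G$-set $\Xi=\{(gy,gA_y)\mid g\in G,\ y\in Y\}$ and its subset $P=\{(y,A_y)\mid y\in Y\}$. We have $\ell_P=2\sigma$, so
\begin{equation}\label{eq:proper}
\|b\|+\ell_P\ \text{ is proper on } G.
\end{equation}
The projection $p:\Xi\to N\backslash\Xi$ is injective on $P$. Hence, for $m\in N$, the number of points of $P$ moved by $m$ is $\ell_P(m)/2$. By \eqref{eq:equivariant}, $\|b\|$ is constant on the $G$-conjugacy class of $m$. Therefore a set of conjugates of $m$ is finite as soon as $\ell_P$ is bounded on it. Set $\Sigma=p(P)$, which is commensurated by $G/N$.

If $N$ is abelian, an element $m\in N$ moves either all the points of an $N$-orbit or none of them. Let $D_m\subset N\backslash\Xi$ be the set of orbits of the first kind. Then
$$\ell_P(g^{-1}mg)=2\,|g\Sigma\cap D_m|\leq\ell_P(m)+2\ell_\Sigma(g),$$
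which proves (i).

Now let $L$ be as in (ii), and let $m_0\in N$. By Fact~\ref{fact:basic}(ii), $L$ transfixes $\Sigma$. After adding and removing finitely many points in $P$, we may assume that $p$ is still injective on $P$ and that $\Sigma=p(P)$ is $L$-invariant. This does not affect \eqref{eq:proper}. Let $S_L$ be a finite symmetric generating set of $L$. For $s\in S_L$, we have $sP\subset NP$, and $sP\setminus P$ is finite. We enlarge $L$ and $S_L$ by adding finitely many elements of $N$, so that $M=L\cap N$ contains $m_0$ and so that $sP\subset MP$ for all $s\in S_L$. Since $M$ is normal in $L$, it follows that
\begin{equation}\label{eq:LP}
gP\subset MP\quad\text{for all } g\in L.
\end{equation}
Let $W$ be the group of the elements of $M$ having finitely many $L$-conjugates, and set $W_0=\{w\in W\mid b(w)=0\}$. Both are normal in $L$.

\begin{claim}\label{claim:W0}
$W_0$ is finite.
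\end{claim}

Turn $P$ into a graph by joining $a$ and $sa$ whenever $s\in S_L$ and $a,sa\in P$. Only finitely many $a\in P$ satisfy $sa\notin P$ for some $s\in S_L$, so almost every component of this graph is an entire $L$-orbit. Such a component is fixed pointwise by $M$, since $p$ is injective on $P$. Let $P_0$ be the union of the finite components which are not $L$-orbits. It is a finite set.

Let $w\in W$. The points of $P$ moved by some $L$-conjugate of $w$ form a finite set, which is a union of components. So this set lies in $P_0$, and $\ell_P(w)\leq2|P_0|$. The claim follows from \eqref{eq:proper}.

\begin{claim}\label{claim:WM}
$W=M$.
\end{claim}

Otherwise the nilpotent group $M/W$ has a non-trivial centre, so there exists $m\in M\setminus W$ with $[m,M]\subset W$. As $b$ vanishes on $[N,N]$, we have $[m,M]\subset W_0$. For $u\in M$, set
$$\nu(u)=\#\{a\in P\mid ua\notin W_0a\}.$$
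Let $g\in L$ and $a\in P$. By \eqref{eq:LP}, we can write $ga=m'a'$ with $m'\in M$ and $a'\in P$. Since $p(a')=g\,p(a)$, the map $a\mapsto a'$ is a bijection of $P$. Because $W_0$ is normal in $L$ and because $m$ is central in $M/W_0$,
$$g^{-1}mg\,a\in W_0a\iff mm'a'\in W_0m'a'\iff ma'\in W_0a'.$$
Hence $\nu(g^{-1}mg)=\nu(m)$. By Claim~\ref{claim:W0}, the number $e$ of points of $P$ moved by some element of $W_0$ is finite, and every $u\in M$ moves at most $\nu(u)+e$ points of $P$. So $\ell_P$ is bounded on the set of $L$-conjugates of $m$. This set is therefore finite, contradicting $m\notin W$.

\medskip
By Claim~\ref{claim:WM}, $m_0$ has finitely many $L$-conjugates, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Let $G$ be our group, let $N\lhd G$ be nilpotent with $Q=G/N$ polycyclic, and let $\Sigma$ be given by Proposition~\ref{prop:conj}. According to \cite[Theorem 1.5]{Gen}, a polycyclic group acting on a CAT(0) cube complex is virtually (locally elliptic)-by-(free abelian). As its subgroups are finitely generated, it has a finite-index subgroup whose derived subgroup has bounded orbits. By a theorem of Mal'cev, it also has a finite-index subgroup whose derived subgroup is nilpotent. So, after replacing $G$ with a finite-index subgroup containing $N$, we may assume that $E=[Q,Q]$ is nilpotent and that $\ell_\Sigma$ is bounded on $E$.

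Apply Proposition~\ref{prop:conj}(ii) to a finitely generated subgroup of $G$ mapping onto $E$. We find that $E$ has finite orbits in $N/[N,N]$. The latter is a finitely generated $\Z[Q]$-module, because $Q$ is finitely presented. So $E$ has a characteristic finite-index subgroup $E_0$ fixing each element of a finite generating set of this module. Being normal in $Q$, the group $E_0$ acts trivially on $N/[N,N]$.

Let $N_0\lhd G$ be the preimage of $E_0$. Then $N_0/[N,N]$ is a central extension of $E_0$, hence nilpotent. As $N$ is nilpotent too, Hall's nilpotency criterion shows that $N_0$ is nilpotent. Finally, $G/N_0=Q/E_0$ is finitely generated with a finite derived subgroup, so it is virtually abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is sufficient by Fact~\ref{fact:basic}(iii) and Lemma~\ref{lem:combine}. Conversely, assume that $G$ acts properly on a CAT(0) cube complex. By Proposition~\ref{prop:poly}, we may assume that $G$ is nilpotent-by-abelian. By Theorem~\ref{thm:NA}, $G$ acts on a finite product of trees on which a locally finite normal subgroup $T$ acts properly, and some finite-index subgroup $H/T\leq G/T$ embeds into $(\Z\wr\Z^n)^n$.
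\end{proof}

\section{Applications}\label{s:app}

\subsection{Linear groups}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Both conditions are sufficient by Fact~\ref{fact:basic}(iii). Conversely, assume that $G$ acts on a CAT(0) cube complex with finite vertex-stabilisers. By the Lie--Kolchin--Mal'cev theorem, we may pass to a finite-index subgroup and assume that $G$ is upper triangular over an algebraic closure of $k$. Apply Theorem~\ref{thm:NA} to the subgroup $N$ of unipotent elements.

In characteristic zero, $T$ is trivial, so $G$ virtually embeds into some $(\Z\wr\Z^n)^n$. In positive characteristic, $T=N$ acts properly on a finite product of trees $\mathcal{T}_\chi$. The abelian group $G/N$ acts properly on a finite product of lines, and we conclude by Lemma~\ref{lem:combine}.
\end{proof}

\begin{remark}\label{rem:heisenberg}
Condition (b) of Theorem~\ref{thm:NA} is a genuine restriction. Let $U$ be the group of upper unitriangular $3\times3$ matrices over $\F_p[t^{\pm1}]$, and let $\alpha,\beta$ be non-zero integers. Set $h=\mathrm{diag}(t^\alpha,1,t^{-\beta})$ and $G=U\rtimes\langle h\rangle$. Then \emph{$G$ acts properly on a CAT(0) cube complex if and only if $\alpha\beta>0$}.

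To see this, we may assume that $\alpha>0$. Generate $G$ by $h$ and by the elementary matrices $e_{12}(t^i)$, $e_{23}(t^j)$ with $0\leq i<\alpha$ and $0\leq j<|\beta|$. Every character is a multiple of the projection $\chi:G\to\langle h\rangle=\Z$. The group $G(\pm\chi,r)$ is generated by the $h^luh^{-l}$, where $u$ is one of our elementary matrices and $\pm l\geq-r$. If $\beta>0$, the exponents of $t$ are bounded below on $G(\chi,r)$ and above on $G(-\chi,r)$, so (b) holds. If $\beta<0$, then $G(\chi,0)$ contains $e_{12}(t^i)$ and $e_{23}(t^j)$ for all $i\geq0\geq j$, and $G(-\chi,0)$ contains them for all $i\leq0\leq j$. Taking commutators, both groups contain the infinite centre of $U$, so (b) fails.
\end{remark}

\subsection{Metabelian groups}

In this subsection, $G$ is a finitely generated group and $M\lhd G$ is an abelian normal subgroup such that $Q=G/M$ is abelian. Then $M$ is a finitely generated module over $\Lambda=\Z[Q]$, and we denote by $T$ its torsion subgroup. In contrast with Remark~\ref{rem:heisenberg}, we have:

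\begin{prop}\label{prop:metabelianTrees}
There exist characters $\chi_1,\ldots,\chi_k$ such that $T\cap\bigcap_iG(\chi_i,r)$ is finite for every $r$.
\end{prop}

The proof relies on two lemmas. For a character $\chi:Q\to\Z$, let $\Lambda_\chi\subset\Lambda$ be the subring spanned by $\{q\in Q\mid\chi(q)\geq0\}$. It is finitely generated, hence noetherian.

\begin{lemma}\label{lem:halfspace}
$M\cap G(\chi,r)$ is contained in a finitely generated $\Lambda_\chi$-submodule of $M$.
\end{lemma}

\begin{proof}
This is clear if $\chi=0$. Otherwise, after dividing $\chi$ by a positive integer, we may assume that $\chi(t)=1$ for some $t\in G$. For $s\in S$, set $u_s=t^{-r}st^{r-\chi(s)}\in\ker(\chi)$. If $g=s_1\cdots s_l\in\ker(\chi)$ and if $h_i=r+\chi(s_1\cdots s_{i-1})$, then $g=\prod_it^{h_i}u_{s_i}t^{-h_i}$. So $G(\chi,r)$ lies in the group generated by the $t^hu_st^{-h}$ with $h\geq0$ and $s\in S$.

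Set $U=\langle u_s\mid s\in S\rangle$. As $U/(U\cap M)$ is finitely presented, $U\cap M$ is normally generated in $U$ by finitely many elements. Since $U\leq\ker(\chi)$, the $\Lambda_\chi$-module $M_0$ generated by $U\cap M$ and by the commutators $[t,u_s]=tu_st^{-1}u_s^{-1}$ is finitely generated and normalised by $U$. For $h\geq0$, we have
$$t^hu_st^{-h}=[t^h,u_s]\,u_s\quad\text{and}\quad[t^h,u_s]=(1+t+\cdots+t^{h-1})\cdot[t,u_s]\in M_0.$$
Hence $G(\chi,r)\subset M_0U$. We conclude because $M\cap M_0U=M_0$.
\end{proof}

\begin{lemma}\label{lem:valuations}
Let $V$ be a finitely generated $\Lambda$-module of finite exponent. There exists a finite non-empty set $\mathcal{X}$ of characters of $Q$ such that $\bigcap_{\chi\in\mathcal{X}}V_\chi$ is finite for every choice of finitely generated $\Lambda_\chi$-submodules $V_\chi\subset V$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal{X}'$ works for a submodule $V'$ and that $\mathcal{X}''$ works for $V/V'$. Then $\mathcal{X}'\cup\mathcal{X}''$ works for $V$, because each $V_\chi\cap V'$ is finitely generated over the noetherian ring $\Lambda_\chi$. Using a prime filtration, we may therefore assume that $V=\Lambda/\mathfrak{p}$ is a finitely generated integral domain over some $\F_p$. We may also assume that it is infinite.

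Let $\mathcal{V}$ be the normalisation of a projective closure of $\mathrm{Spec}(V)$. Let $D_1,\ldots,D_k$ be the prime divisors of $\mathcal{V}$ which do not meet the preimage of $\mathrm{Spec}(V)$, and let $v_1,\ldots,v_k$ be the corresponding discrete valuations. The elements of $V$ have no poles along the other prime divisors. Each $v_i$ defines a character $\chi_i$ of $Q$. It is nonnegative on the image of $\Lambda_{\chi_i}$, hence bounded below on $V_{\chi_i}$. Consequently,
$$\bigcap_iV_{\chi_i}\subset H^0\Big(\mathcal{V},\mathcal{O}\big(\rho\,(D_1+\cdots+D_k)\big)\Big)$$
for some integer $\rho$. The global sections of a coherent sheaf on a projective variety over $\F_p$ form a finite set, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:metabelianTrees}]
As a finitely generated $\Lambda$-module, $T$ has finite exponent $e$. If $em\in T$, then $m\in T$ and $em=0$. So $T$ embeds into $V=M/eM$. Apply Lemma~\ref{lem:valuations} to $V$ and to the images of the submodules given by Lemma~\ref{lem:halfspace}.
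\end{proof}

Now take $M=[G,G]$. The \emph{Alexander module} of $G$ is the finitely generated $\Lambda$-module $\mathcal{A}=\Lambda\otimes_{\Z[G]}I_G$, where $I_G$ denotes the augmentation ideal, and the \emph{rational Alexander module} is $\mathcal{A}\otimes\Q$. Every cocycle from $G$ to a $\Lambda$-module factors uniquely through the cocycle $g\mapsto1\otimes(g-1)$. The restriction of the latter to $M$ fits into Crowell's exact sequence \cite{Crowell}
$$0\to M\to\mathcal{A}\to I_Q\to0.$$

\begin{proof}[Proof of Theorem \ref{thm:metabelianIntro}]
By Theorem~\ref{thm:NA} and Proposition~\ref{prop:metabelianTrees}, the first assertion is equivalent to condition (a), and it implies the second assertion. The second implies the first by Proposition~\ref{prop:metabelianTrees} and Lemma~\ref{lem:combine}.

A cocycle as in (a) gives a morphism $\mathcal{A}\to\Z^{(Y)}\oplus I_Q\subset\Z^{(Y\sqcup Q)}$ with kernel $T$, which becomes injective after tensoring with $\Q$. Conversely, suppose that $\mathcal{A}\otimes\Q$ embeds into $\Q^{(Y)}$ for some $Q$-set $Y$. Since $\mathcal{A}$ is finitely generated, we may assume that $Y$ has finitely many orbits and, after clearing denominators, that $\mathcal{A}$ maps to $\Z^{(Y)}$. The resulting cocycle satisfies (a).
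\end{proof}

For cyclic modules, the answer has a geometric form. A \emph{torsion coset} in $(\C^*)^d$ is the translate of a subtorus by a point of finite order.

\begin{cor}\label{cor:cyclic}
Let $I$ be an ideal of $\Lambda=\Z[x_1^{\pm1},\ldots,x_d^{\pm1}]$. The group $(\Lambda/I)\rtimes\Z^d$ acts properly on a CAT(0) cube complex if and only if the ideal $I_\C$ generated by $I$ over $\C$ is radical and its zero set is a finite union of torsion cosets.
\end{cor}

\begin{proof}
Take $M=\Lambda/I$ and $Q=\Z^d$. As the extension splits, every morphism of modules $M\to\Z^{(Y)}$ extends to a cocycle. So our group acts properly if and only if $M\otimes\Q$ embeds into a finite sum of modules $\Q[Q/P]$ with $P\leq Q$. These are the coordinate rings of the algebraic subgroups of $(\C^*)^d$. Such subgroups are reduced, and their components are torsion cosets.

Given such an embedding, $I_\C$ is the annihilator of the image of $1$. So it is the ideal of the union of the components on which this image does not vanish identically. Conversely, if $I_\C$ is as in the statement, $M\otimes\Q$ embeds into a finite product of coordinate rings of Galois orbits of torsion cosets. The Galois orbit of a torsion coset $\zeta H$ is a union of components of the algebraic subgroup $\langle\zeta\rangle H$, so its coordinate ring is a direct factor of some $\Q[Q/P]$.
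\end{proof}

The Baumslag--Remeslennikov group corresponds to $I=(1+x_1-x_2)$. The zero set of this ideal is not a coset of a subtorus, so the group does not act properly on a CAT(0) cube complex.

\subsection{Finitely presented groups}

We use the following theorem of Bieri and Strebel \cite{BS}. Suppose that a finitely presented solvable group surjects onto a group $\Gamma$ having an abelian normal subgroup $V$ with $Q=\Gamma/V$ abelian. Then, for every non-zero character $\chi$ of $Q$, the module $V$ is finitely generated over $\Lambda_\chi$ or over $\Lambda_{-\chi}$.

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Assume that our group acts properly on a CAT(0) cube complex. Let $H$ and $\varphi$ be given by Theorem~\ref{thm:main}, with $\ker(\varphi)$ locally finite, and let $\Gamma$ be the projection of $\varphi(H)$ to one of the factors $\Z\wr\Z^n$. Suppose that $\Gamma$ is not abelian. Then its intersection $V$ with the base group and its image $Q\leq\Z^n$ are both non-trivial. Let $\chi$ be a coordinate of $\Z^n$ which does not vanish on $Q$. On the union of the supports of the elements of $V$, the function $\chi$ is unbounded in both directions. So $V$ is finitely generated neither over $\Lambda_\chi$ nor over $\Lambda_{-\chi}$, a contradiction.

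Therefore $\varphi(H)$ is abelian, and it acts properly on a finite product of lines. By Lemma~\ref{lem:combine}, $H$ acts properly on a finite product of trees. If $H$ is torsion-free, then $\varphi$ is injective and $H$ is abelian. The converse implication follows from Fact~\ref{fact:basic}(iii).
\end{proof}

We do not know whether the restriction to nilpotent-by-polycyclic groups is necessary.

\begin{question}
Does Theorem~\ref{thm:fp} hold for all finitely presented solvable groups?
\end{question}

\subsection{Free abelianised extensions}

Let $F$ be a free group of rank $k$, let $R\lhd F$, and set $Q=F/R$ and $G=F/[R,R]$. Let $Y$ be the set of edges of the Cayley graph of $Q$, so that $\Z^{(Y)}=\Z[Q]^k$. Sending a word to the $1$-chain of the path it labels from $1$ defines a cocycle $b:G\to\Z^{(Y)}$. By a theorem of Magnus \cite{Magnus}, $b$ is injective on $N=R/[R,R]$, so that $G$ embeds into $\Z^k\wr Q$.

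\begin{proof}[Proof of Theorem \ref{thm:magnus}]
If $Q$ acts properly on a CAT(0) cube complex, so does $G$ by Fact~\ref{fact:basic}(iii). For the converse, we may assume that $R$ is non-trivial, and we fix a non-trivial $m\in N$. The function $b(m)$ has a finite non-empty support, and $Q$ acts freely on $Y$, so the stabiliser of $m$ in $Q$ is finite. Proposition~\ref{prop:conj}(i) then shows that $\ell_\Sigma$ is proper on $Q$.
\end{proof}

\begin{remark}
If $Q$ is torsion-free, $G$ acts on the grid $\Z^{(Y)}$ with trivial vertex-stabilisers. Indeed, suppose that $g\in G$, with image $q\in Q$, fixes a vertex $f$. Applying the boundary operator to $b(g)=f-qf$ gives $(1-q)(1+\partial f)=0$ in $\Z[Q]$. As $1+\partial f$ has augmentation $1$, its support is a finite non-empty $q$-invariant set. So $q=1$, and then $b(g)=0$ and $g=1$.

Taking for $Q$ the integral Heisenberg group, we get a torsion-free abelian-by-polycyclic group which acts freely on a CAT(0) cube complex but, by Theorem~\ref{thm:magnus}, acts properly on none. So the equivalence between (i) and (ii) in Theorem~\ref{thm:NA} does not extend to polycyclic quotients. The Grigorchuk group is an earlier, non-solvable, example separating these two properties; see \cite{MNZ}.
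\end{remark}

\end{document}
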